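\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\setenumerate{label=\textup{(\roman*)}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\su}{\mathsf{u}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\HK}{HK}

\title[Representation as nilmanifolds]{Representation of nilspaces as nilmanifolds:\\ the optimal hypotheses}
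\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact nilspace $X$ of degree $s$ is a tower of principal bundles with abelian structure groups $A_1,\dots,A_s$. A theorem of Antol\'\i n Camarena and Szegedy, reproved and extended by Gutman, Manners and Varj\'u, says that $X$ is a nilmanifold if these groups are tori.

We determine all sequences $A_1,\dots,A_s$ for which this conclusion holds. There are exactly four obstructions, each given by inequalities between the degrees in which the circle factors and the cyclic factors of these groups occur. We also find the optimal connectivity hypothesis in the topological form of the theorem: it is enough that the space of $(s-1)$-cubes be connected, and for every $s\ge3$ the space of $(s-2)$-cubes will not do. In particular, the circle carries a nilspace structure which is not that of a nilmanifold.

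The main tool is a vanishing theorem, one prime at a time, for cocycles that need not be small.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with the question of when a nilspace is a nilmanifold. Nilspaces grew out of the parallelepiped structures of Host and Kra \cite{HK08} and were defined in general by Antol\'\i n Camarena and Szegedy \cite{CS12}. We use the language of Gutman, Manners and Varj\'u \cite{GMV1,GMV2,GMV3}, and refer to those papers and to Candela's notes \cite{Can1,Can2} for background and motivation.

Unless we say otherwise, nilspaces are compact, metrizable and ergodic, and ``degree $s$'' means degree at most $s$. A \emph{nilmanifold} is a cubespace $G/\Gamma$ with the Host--Kra cubes $\HK^n(G_\bullet)/\Gamma$. Here $G$ is a second countable Lie group with a finite filtration $G=G_0=G_1\supseteq G_2\supseteq\cdots$ by closed subgroups, and $\Gamma$ is a discrete subgroup with $\Gamma\cap G_j$ co-compact in $G_j$ for all $j$. We say that a nilspace is a nilmanifold if it is isomorphic to one \emph{as a cubespace}. The groups $G_j$ need not be connected; if they are, then all the structure groups are tori.

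A nilspace whose structure groups are tori is a nilmanifold \cite[Theorem 7]{CS12}. The same is true of a locally connected, finite-dimensional nilspace all of whose cube spaces $C^n(X)$ are connected \cite[Theorem 1.1]{GMV2}, and by a result of Candela and Szegedy \cite[Theorem 1.9]{CS22} it suffices here that $C^s(X)$ be connected. Some hypothesis is needed, since there is a finite nilspace of degree $2$ which is not a nilmanifold \cite[Example 6]{HK08}. We have two goals.
\begin{itemize}
\item We find the exact hypothesis on the structure groups under which the representation theorem holds.
\item We find the exact dimension in which the cube spaces have to be connected.
\end{itemize}

The structure groups of a nilmanifold are Lie groups, so let $A_1,\dots,A_s$ be compact abelian Lie groups. Write each $A_j$ as a direct product of copies of $\TT=\RR/\ZZ$ and non-trivial cyclic groups of prime power order. We call the factors \emph{atoms}, and give an atom $\sx$ of $A_j$ the \emph{degree} $d(\sx)=j$. An atom is either a \emph{circle} or a \emph{$p$-atom}, the latter meaning that its order is a power of the prime $p$. Different factors count as different atoms even if they are isomorphic.

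\begin{definition}\label{def:res}
A $p$-atom $\sx$ is \emph{resonant} if one of the following holds.
\begin{enumerate}[label=(R\arabic*)]
\item There are a $p$-atom $\sz$ and a circle or $p$-atom $\st$ with
\[d(\sx)+d(\st)\le d(\sz).\]
\item There are a circle $\sz$, a $p$-atom $\st$ and a circle or $p$-atom $\sy\ne\st$ with
\[d(\sx)+d(\st)+d(\sy)\le d(\sz).\]
\item There are circles $\st\neq\su$, $\sy$, $\sz$ with
\[d(\st)+d(\su)\le d(\sy),\qquad d(\sy)+d(\sx)\le d(\sz).\]
\item There are circles $\st\neq\su$, $\sy$, $\sz$ with
\[d(\st)+d(\sx)\le d(\sy),\qquad d(\sy)+d(\su)\le d(\sz).\]
\end{enumerate}
Atoms may coincide except where this is explicitly excluded; for instance, $\st=\sx$ is allowed in (R1) and (R2).
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $A_1,\dots,A_s$ be compact abelian Lie groups. Every nilspace of degree $s$ with these structure groups is a nilmanifold if and only if there is no resonant atom.
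\end{theorem}

The theorem on tori is the case in which there are no finite atoms. Here are some other cases.
\begin{itemize}
\item For $s=2$, the condition is that the numbers of connected components of $A_1$ and $A_2$ are coprime. For general $s$, the condition holds if $A_1,\dots,A_{s-2}$ are tori and $A_{s-1}$, $A_s$ have coprime numbers of components.
\item For finite groups, the condition is that $|A_i|$ and $|A_j|$ are coprime whenever $j\ge2i$.
\item None of (R1)--(R4) is redundant. They are, respectively, the only resonances in the sequences
\[
(\ZZ/2,\ZZ/2),\quad((\ZZ/2)^2,0,\TT),\quad(\TT^2,\TT\times\ZZ/2,0,\TT),\quad(\TT^2,\ZZ/2,\TT,\TT).
\]
The second sequence shows that the quasitoral nilspaces of \cite{CGS26a}, for which $A_2,\dots,A_s$ are tori, need not be nilmanifolds. In contrast with the last two, every nilspace with structure groups $(\TT^2,\ZZ/2,0,\TT)$ is a nilmanifold.
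\end{itemize}

The topological form of the representation theorem becomes the following.

\begin{theorem}\label{thm:top}
Let $X$ be a nilspace of degree $s\ge1$ such that $C^{s-1}(X)$ is connected. The following are equivalent.
\begin{enumerate}
\item $X$ is a nilmanifold.
\item $X$ is locally connected and has finite covering dimension.
\item The \v Cech cohomology group $\check H^1(X;\ZZ)$ is finitely generated.
\end{enumerate}
On the other hand, for every $s\ge3$ there is a nilspace $X$ of degree $s$ which is a closed manifold, has $C^{s-2}(X)$ connected, and is not a nilmanifold. For $s=3$ the manifold can be taken to be a circle.
\end{theorem}

The equivalence of (i) and (ii) is a short step from the results quoted above. The main points of Theorem \ref{thm:top} are the examples, and condition (iii), which makes no assumption on the dimension or the local topology.

We indicate how our arguments relate to earlier work.
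\begin{itemize}
\item The plan of lifting translations through the canonical factors, and the obstruction to doing so, come from \cite{HK08,CS12}. In degree $2$ and without topology, Host and Kra showed that the obstruction vanishes if $A_2$ is divisible. In \cite{CS12,GMV2} it is shown to vanish for small translations, and we use that result. Our task is to lift translations that are far from the identity.
\item Candela, Gonz\'alez-S\'anchez and Szegedy proved that every nilspace with Lie structure groups is a double coset space \cite{CGS23}, is a factor of a nilmanifold \cite{CGS25}, and embeds in a nilmanifold \cite{CGS26b}. These results leave open when the nilspace is itself a nilmanifold. Our examples use their device of dividing a product of abelian nilspaces by a group of polynomial maps \cite{CGS23}.
\end{itemize}

\subsection{Structure of the paper}
Section \ref{sec:def} recalls the facts we need and states Theorem \ref{thm:atom}, a more precise form of Theorem \ref{thm:main} that treats each atom separately. Section \ref{sec:steps} reduces the positive half of that theorem to a lifting statement, Proposition \ref{prop:lift}. We prove this in Section \ref{sec:lift}, assuming a vanishing theorem for cocycles which is established in Section \ref{sec:cocycle}. All the examples are constructed in Section \ref{sec:ex}.

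\section{Definitions and statements}\label{sec:def}

\subsection{Some notation}
We write $[c_0,c_1]$ for the concatenation of two configurations along some coordinate. If $c,c'$ are defined on $\{0,1\}^n$, then $\llcorner^r(c;c')$ is the configuration on $\{0,1\}^{n+r}$ that equals $c'$ on the face where the last $r$ coordinates are $1$, and equals $c$ on each of the other faces parallel to it. We put $\square^r(c)=\llcorner^r(c;c)$. The result of applying a map $\alpha$ to the vertices of $c$ in a face $F$ is denoted by $[\alpha]_F.c$. If $f$ takes values in an abelian group and $c$ is an $n$-cube, then
\[
\partial^nf(c)=\sum_{\omega\in\{0,1\}^n}(-1)^{|\omega|}f(c(\omega)).
\]

For an abelian group $A$, the cubespace $\cD_j(A)$ has as its $n$-cubes the group generated by the configurations equal to some $a\in A$ on a face of codimension $\min(j,n)$ and to $0$ elsewhere. Its $(j+1)$-cubes are the configurations with alternating sum zero.

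Let $X$ be a nilspace of degree $s$, with canonical factors $\pi_j(X)$ and structure groups $A_j=A_j(X)$. The \emph{weak structure theorem} \cite[Theorem 5.4]{GMV1} says that $A_j$ acts freely on $\pi_j(X)$ with quotient $\pi_{j-1}(X)$, and that the fibers of the surjection $C^n(\pi_j(X))\to C^n(\pi_{j-1}(X))$ are the orbits of $C^n(\cD_j(A_j))$. Conversely, a tower of cubespaces over a point with these properties is the tower of canonical factors of a nilspace \cite[Theorem 3.2.19]{Can1}. It follows that if $K\le A_s$ is closed, then $X/K$ is a nilspace with structure groups $A_1,\dots,A_{s-1},A_s/K$, and the fibers of $C^n(X)\to C^n(X/K)$ are the orbits of $C^n(\cD_s(K))$.

We call $X$ \emph{Lie-fibered} if all the $A_j$ are Lie groups. In that case we fix a decomposition into atoms and speak of the atoms of $X$.

\subsection{Translations}
For $j\ge1$, the group $\Aut_j(X)$ of \emph{$j$-translations} consists of the automorphisms $\alpha$ of $X$ such that $[\alpha]_F.c$ is a cube whenever $c$ is a cube and $F$ has codimension $j$. We use the following facts about a nilspace $X$ of degree $s$.
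\begin{enumerate}[label=(T\arabic*)]
\item The groups $\Aut_j(X)$ form a filtration by closed subgroups, with $\Aut_s(X)=A_s$ and $\Aut_{s+1}(X)$ trivial. In particular $A_s$ commutes with all translations. There are natural homomorphisms $\pi_*\colon\Aut_j(X)\to\Aut_j(\pi_{s-1}(X))$. For $j\le s$, a continuous map $X\to X$ with the property above for $(s+1)$-cubes is automatically bijective and is a $j$-translation. See \cite[Propositions 2.8, 2.9, 2.13, 3.2]{GMV2} and \cite[Section 3.2.4]{Can1}.
\item If $X$ is Lie-fibered, then $\Aut_1(X)$ is a second countable Lie group acting with discrete stabilizers, each $\pi_*$ is an open map, and $A_s$ is open in the kernel of $\pi_*$ on $\Aut_1(X)$ \cite[Proposition 3.3, Lemmas 3.4, 3.5, 3.7]{GMV2}.
\item A Borel map between nilspaces that sends cubes to cubes is continuous \cite[Theorem 2]{CS12}, \cite[Theorem 2.4.6]{Can2}.
\end{enumerate}

\begin{definition}
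For $1\le r\le s$, let $L_r(X)\le A_r$ be the image of the homomorphism $\Aut_r(X)\to\Aut_r(\pi_r(X))=A_r$.
\end{definition}

If $X$ is Lie-fibered, then $L_r(X)$ is open by (T2), so it contains every circle of degree $r$.

\subsection{Structural results}
The following criterion is implicit in \cite{CS12,GMV2}.

\begin{lemma}\label{lem:crit}
A Lie-fibered nilspace $X$ is a nilmanifold if and only if $L_r(X)=A_r$ for all $r$. In that case one can take $G_j=\Aut_j(X)$ for $j\geq 1$, with $\Gamma$ the stabilizer of a point.
\end{lemma}

Theorem \ref{thm:main} is an immediate consequence of this lemma and the next result.

\begin{theorem}\label{thm:atom}
Let $A_1,\dots,A_s$ be compact abelian Lie groups, and let $\sx$ be a finite atom of degree $r$.
\begin{enumerate}
\item If $\sx$ is not resonant, then $\sx\subseteq L_r(X)$ for every nilspace $X$ of degree $s$ with these structure groups.
\item If $\sx$ is resonant, then there is such a nilspace with $\sx\not\subseteq L_r(X)$.
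\end{enumerate}
\end{theorem}

An individual nilspace with resonant atoms may of course be a nilmanifold, as $\prod_j\cD_j(A_j)$ always is. Part (i) shows that only the resonant atoms have to be tested.

\section{The main steps of the proof}\label{sec:steps}

The key statement is that, in the absence of resonance, a translation can be lifted after it is raised to a harmless power.

\begin{proposition}\label{prop:lift}
Let $X$ be a Lie-fibered nilspace of degree $k$ which has a non-resonant $p$-atom of degree $r<k$. For every $\alpha\in\Aut_r(\pi_{k-1}(X))$ there is a positive integer $n$ prime to $p$ such that $\alpha^n\in\pi_*(\Aut_r(X))$.
\end{proposition}

We postpone the proof to Section \ref{sec:lift}, and first deduce our positive results.

\begin{proof}[Proof of Theorem \ref{thm:atom}\textup{(i)}]
Let $a$ generate the $p$-atom $\sx$, and regard it as an $r$-translation of $\pi_r(X)$. The atom $\sx$ is non-resonant in each $\pi_k(X)$, $r<k\le s$. Applying Proposition \ref{prop:lift} to these factors in turn, we find $n$ prime to $p$ with $na\in L_r(X)$. The element $na$ also generates $\sx$.
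\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:crit}]
Suppose $X=G/\Gamma$. The elements of $G_r$ act as $r$-translations. Two points in the same fiber of $\pi_{r-1}$ have the same image in the nilspace $G/G_r\Gamma$, which has degree $r-1$, so they lie in the same $G_r$-orbit. Hence $G_r$ maps onto $A_r$.

Conversely, suppose $L_r(X)=A_r$ for all $r$. Put $G_j=\Aut_j(X)$ for $j\ge1$ and $G=G_0=G_1$, and let $\Gamma$ be the stabilizer of a point $x_0$. It is discrete by (T2). The generators of $C^n(\cD_j(A_j))$ are induced by elements of $\HK^n(G_\bullet)$. So, by induction on $j$ and the weak structure theorem, $\HK^n(G_\bullet)$ acts transitively on $C^n(\pi_j(X))$, and in particular $C^n(X)=\HK^n(G_\bullet).\square^n(x_0)$. In the same way $G_r$ acts transitively on the fiber of $\pi_{r-1}$ through $x_0$. As $G_r$ is a second countable Lie group, $G_r/(G_r\cap\Gamma)$ is homeomorphic to this compact fiber. For $r=1$ this gives $G/\Gamma\cong X$.
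\end{proof}

\begin{proof}[Proof of the equivalences in Theorem \ref{thm:top}]
A nilmanifold is a compact manifold, so (i) implies (ii) and (iii). Suppose (ii) or (iii) holds. The space $X$ is connected, so it is Lie-fibered by Lemma \ref{lem:lie}. A Lie-fibered nilspace $Y$ of degree $k$ with $C^k(Y)$ connected has tori as its structure groups \cite[Theorem 1.9]{CS22}. Taking $Y=\pi_{s-1}(X)$, we see that every finite atom of $X$ has degree $s$. Such an atom is not resonant, so Theorem \ref{thm:atom}(i) and Lemma \ref{lem:crit} give (i).
\end{proof}

\section{Lifting a power of a translation}\label{sec:lift}

The proof of Proposition \ref{prop:lift} has two parts. We first show that the cocycle obstructing the lift of $\alpha$ is compatible with the action of a connected group of translations. This uses the failure of (R3) and (R4). We then apply a vanishing theorem for such cocycles, whose hypotheses come from the failure of (R1), (R2) and (R3).

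\subsection{Derivatives of cocycles}
Let $Y$ be a nilspace and $A$ a compact abelian Lie group. An \emph{$\ell$-cocycle} is a Borel function $\rho\colon C^\ell(Y)\to A$ which is invariant under permutations of the $\ell$ coordinates and satisfies
\[
\rho([c_0,c_2])=\rho([c_0,c_1])+\rho([c_1,c_2])
\]
whenever the configurations on the right are cubes. It follows that $\rho([c_0,c_0])=0$ and that a reflection changes the sign of $\rho$. A \emph{coboundary} is a cocycle $\partial^\ell f$ with $f$ Borel, and $H^\ell(Y,A)$ denotes the group of cocycles modulo coboundaries. As in \cite{CS12}, and in contrast with \cite{GMV2}, we ask for symmetry but not for continuity. All identities are required to hold everywhere.

For $1\le r\le\ell$ and $\alpha\in\Aut_r(Y)$, define an $(\ell-r)$-cocycle by
\[
D^r_\alpha\rho(c)=(-1)^r\rho(\llcorner^r(c;\alpha c)).
\]

\begin{lemma}\label{lem:D}
Let $\rho$ be an $\ell$-cocycle, $1\le r\le\ell$ and $\alpha,\beta\in\Aut_r(Y)$.
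\begin{enumerate}
\item If $F$ is the face where the last $r$ coordinates are $1$, then for $c\in C^\ell(Y)$,
\[\rho([\alpha]_F.c)-\rho(c)=(-1)^rD^r_\alpha\rho(c|_F).\]
\item $D^r_{\alpha\beta}\rho=(D^r_\alpha\rho)\circ\beta+D^r_\beta\rho$, and $D^r_\alpha\partial^\ell f=\partial^{\ell-r}(f\circ\alpha-f)$.
\item $(\rho\circ\alpha-\rho)([c_0,c_1])=D^1_\alpha\rho(c_0)-D^1_\alpha\rho(c_1)$.
\item The operator $T$ of composition with $\alpha$ satisfies $(T-1)^\ell=0$, both on $H^\ell(Y,A)$ and on the group of functions $f$ with $\partial^\ell f=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), write $c=[c_0,c_1]$ along one of the last $r$ coordinates. Then $[\alpha]_F.c=[c_0,c_1']$ and $[\alpha]_F.[c_1,c_1]=[c_1,c_1']$ for the same $c_1'$. By additivity, the left side of (i) is unchanged when $c$ is replaced by $[c_1,c_1]$. Doing this for each of the last $r$ coordinates replaces $c$ by $\square^r(c|_F)$, for which (i) is the definition.

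The first formula in (ii) is (i) applied to $\llcorner^r(c;\beta c)$, and the second is immediate. For (iii), decompose $[\alpha c_0,\alpha c_1]$ into $[\alpha c_0,c_0]$, $[c_0,c_1]$ and $[c_1,\alpha c_1]$.

We prove (iv) by induction on $\ell$, noting that both groups are zero for $\ell=0$. If $(T-1)^{\ell-1}D^1_\alpha\rho=\partial^{\ell-1}h$, then $(T-1)^\ell\rho=\partial^\ell h$ by (iii). If $\partial^\ell f=0$, then $\partial^{\ell-1}(T-1)f=0$ by (ii).
\end{proof}

\subsection{Equivariant cocycles}
Let $G$ be a connected, simply connected nilpotent Lie group, with a filtration $G=G_1\supseteq G_2\supseteq\cdots$ by closed connected subgroups.

\begin{definition}
A \emph{$G$-nilspace} is a Lie-fibered nilspace $Y$ with a continuous action of $G$ such that, for each $j$, the group $G_j$ acts by $j$-translations and its image in $A_j(Y)$ is the identity component.

An $\ell$-cocycle $\rho$ on $Y$ is \emph{equivariant} if there are functions $f_g\colon Y\to A$ for $g\in G$, with $f_g(y)$ Borel in $(g,y)$, such that
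\begin{equation}\label{eq:equiv}
f_{gh}=f_g\circ h+f_h,\qquad D^j_g\rho=\partial^{\ell-j}f_g\quad(g\in G_j,\ 1\le j\le\ell).
\end{equation}
\end{definition}

The following is proved in Section \ref{sec:cocycle}.

\begin{theorem}\label{thm:vanish}
Let $p$ be a prime and $\ell\ge1$, and let $\rho$ be an equivariant $\ell$-cocycle on a $G$-nilspace $Y$, with values in $A$. Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every circle and every $p$-atom of $Y$ has degree at least $\ell$.
\item $A=\TT$, $[G,G]\subseteq G_\ell$, and $d(\st)+d(\sy)\ge\ell$ for every $p$-atom $\st$ and every circle or $p$-atom $\sy\ne\st$ of $Y$.
\end{enumerate}
Then $n\rho$ is a coboundary for some positive integer $n$ prime to $p$.
\end{theorem}

\subsection{Proof of Proposition \ref{prop:lift}}
Put $Y=\pi_{k-1}(X)$ and $\ell=k+1-r$.

\emph{Step 1: the obstruction.} Use a Borel section of $X\to Y$ to identify $X$ with $Y\times A_k$. By the weak structure theorem, there is a function $\rho$ on $C^{k+1}(Y)$ such that the $(k+1)$-cubes of $X$ are the pairs $(c,z)$ with $c\in C^{k+1}(Y)$ and
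\begin{equation}\label{eq:cubes}
\sum_\omega(-1)^{|\omega|}z(\omega)=\rho(c).
\end{equation}
Up to sign, $\rho(c)$ is the discrepancy of $(c,0)$, so $\rho$ is a $(k+1)$-cocycle \cite[Proposition 4.6]{GMV2}.

Suppose $\beta\in\Aut_r(Y)$ and $D^r_\beta\rho=\partial^\ell h$ with $h$ Borel, and put $\psi(y,z)=(\beta y,z+h(y))$. By Lemma \ref{lem:D}(i), applying $\psi$ on the face $F$ of that lemma preserves \eqref{eq:cubes}. By symmetry the same holds for every face of codimension $r$. In particular $\psi$ preserves $(k+1)$-cubes, hence all cubes. By (T3) and (T1), $\psi$ is an $r$-translation lifting $\beta$. So it suffices to find $n$ prime to $p$ for which $D^r_{\alpha^n}\rho$ is a coboundary.

\emph{Step 2: an automorphism of the connected group.} Let $\fg_j$ be the Lie algebra of $\Aut_j(X)$, and put $\fg=\fg_1$. We have $[\fg_i,\fg_j]\subseteq\fg_{i+j}$. By (T2), the Lie algebra of $\Aut_j(Y)$ is the image of $\fg_j$ in $\fg/\fg_k$. By induction, $\fg_j/\fg_{j+1}$ is the Lie algebra of $A_j$. Hence $\fg$ has a basis $(\xi_\sy)$ indexed by the circles of $X$, such that $\fg_j$ is spanned by the $\xi_\sy$ with $d(\sy)\ge j$. Let $G$ be the simply connected group with Lie algebra $\fg$, and let $G_j=\exp\fg_j$. Then $X$ and $Y$ are $G$-nilspaces.

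Since $[\alpha,\Aut_j(Y)]\subseteq\Aut_{j+r}(Y)$, the endomorphism $\Ad(\alpha)-1$ of $\fg/\fg_k$ raises the filtration by $r$. Using the basis, lift it to a linear map $E\colon\fg\to\fg$ with $E\fg_j\subseteq\fg_{j+r}$ for all $j$. We claim that $1+E$ is an automorphism of $\fg$.

Let $\st\ne\su$ be circles. The vector $E\xi_\st$ is a combination of vectors $\xi_\sy$ with $d(\sy)\ge d(\st)+r$. For each such $\sy$ we have $\fg_{d(\sy)+d(\su)}=0$, as (R4) fails. Using this also with $\st$ and $\su$ interchanged, we get
\[
[E\xi_\st,\xi_\su]=[\xi_\st,E\xi_\su]=[E\xi_\st,E\xi_\su]=0.
\]
Next, $[\xi_\st,\xi_\su]$ is a combination of vectors $\xi_\sy$ with $d(\sy)\ge d(\st)+d(\su)$. For each such $\sy$ we have $\fg_{d(\sy)+r}=0$, as (R3) fails. So $E[\xi_\st,\xi_\su]=0$, and the claim follows. If $\fg_k\neq0$, the last argument also gives $d(\sy)+r>k$. Thus
\begin{equation}\label{eq:abelian}
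[G,G]\subseteq G_\ell\quad\text{if $A_k$ contains a circle.}
\end{equation}

Let $\theta$ be the automorphism of $G$ with differential $1+E$. Then $\theta(g)$ acts on $Y$ as $\alpha g\alpha^{-1}$, and $\theta(g)g^{-1}\in G_{j+r}$ for $g\in G_j$.

\emph{Step 3: the obstruction is equivariant.} Write the action of $G$ on $X$ as $g(y,z)=(gy,z+b_g(y))$, and put
\[
f_g=b_{\theta(g)}\circ\alpha-b_g.
\]
We show that $D^r_\alpha\rho$ and $(f_g)$ satisfy \eqref{eq:equiv}. The first identity follows from $b_{gh}=b_g\circ h+b_h$ and from $\theta(h)\alpha=\alpha h$ on $Y$.

For the second, let $1\le j\le\ell$, $g\in G_j$ and $c\in C^{\ell-j}(Y)$. The $(k+1)$-cube $c_0=\llcorner^r(\square^j(c);\square^j(\alpha c))$ does not depend on its $j$ middle coordinates. So $\rho(c_0)=0$, and $(c_0,0)$ is a cube of $X$. Let $F$ be the face where these $j$ coordinates are $1$, and $F'$ the face where the last $r$ coordinates are $1$. Apply $g$ to $(c_0,0)$ on $F$, and then $\theta(g)g^{-1}$ on $F\cap F'$. The result is a cube of $X$. It lies over $\llcorner^r(c';\alpha c')$, where $c'=\llcorner^j(c;gc)$. Its $A_k$-coordinate is $b_g(c)$ on $F\setminus F'$, is $b_{\theta(g)}(\alpha c)$ on $F\cap F'$, and is $0$ elsewhere. For this cube, \eqref{eq:cubes} reads
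\[
(-1)^{j+r}\partial^{\ell-j}f_g(c)=(-1)^{j+r}D^j_gD^r_\alpha\rho(c),
\]
as required.

\emph{Step 4: conclusion.} Consider the component of $D^r_\alpha\rho$ in an atom $\sz$ of $A_k$. If $\sz$ is finite of order prime to $p$, the component is killed by that order. If $\sz$ is a $p$-atom, hypothesis (a) of Theorem \ref{thm:vanish} holds, because (R1) fails. If $\sz$ is a circle, hypothesis (b) holds, by \eqref{eq:abelian} and because (R2) fails. So the class of $D^r_\alpha\rho$ in $H^\ell(Y,A_k)$ is killed by some $Q$ prime to $p$.

By Lemma \ref{lem:D}(ii), $D^r_{\alpha^n}\rho=\sum_{i=0}^{n-1}(D^r_\alpha\rho)\circ\alpha^i$. By Lemmas \ref{lem:D}(iv) and \ref{lem:unip}(ii), this is a coboundary for $n=Q^\ell$. \qed

\section{A vanishing theorem for cocycles}\label{sec:cocycle}

We prove Theorem \ref{thm:vanish} by dividing out one atom at a time. Throughout this section, $m$ denotes the largest degree of an atom of $Y$, and $K\le A_m(Y)$ is an atom of that degree. The action of $K$ commutes with that of $G$, and $Y/K$ is a $G$-nilspace whose atoms are the remaining atoms of $Y$.

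\subsection{The case of functions}

\begin{lemma}\label{lem:poly}
Let $Y$ be a $G$-nilspace, let $n\ge1$, and let $P\colon Y\to A$ satisfy $\partial^nP=0$. Suppose that $Y$ has no $p$-atom of degree less than $n$. Suppose also that either $P$ is $G$-invariant or $Y$ has no circle of degree less than $n$. Then $QP$ is constant for some $Q$ prime to $p$.
\end{lemma}

\begin{proof}
By induction on the number of atoms, it suffices to show that some such multiple of $P$ is $K$-invariant. If $m\ge n$, then $P\circ a-P=D^n_a\partial^nP=0$ for $a\in K$. If $m<n$ and $K$ is a circle, then $P$ is $G$-invariant, and hence $K$-invariant. Otherwise $K$ is generated by an element $a$ of order $N$ prime to $p$. The function $v=P\circ a-P$ satisfies $\sum_{i=0}^{N-1}v\circ a^i=0$, so $N^nv=0$ by Lemmas \ref{lem:D}(iv) and \ref{lem:unip}(i).
\end{proof}

\subsection{Descent along an atom}
Let $\rho$ and $(f_g)$ satisfy \eqref{eq:equiv}, and put $m'=\min(m,\ell)$. We look for functions $e_a\colon Y\to A$ for $a\in K$, with $e_a(y)$ Borel in $(a,y)$, such that for $a,b\in K$ and $g\in G$,
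\begin{enumerate}[label=(D\arabic*)]
\item $D^{m'}_a\rho=\partial^{\ell-m'}e_a$;
\item $e_{a+b}=e_a\circ b+e_b$;
\item $e_a\circ g-e_a=f_g\circ a-f_g$.
\end{enumerate}

\begin{lemma}\label{lem:descent}
If such functions exist, then $\rho$ differs by a coboundary from the pullback of an equivariant $\ell$-cocycle on $Y/K$.
\end{lemma}

\begin{proof}
Choose a Borel section $\sigma$ of $Y\to Y/K$ and put $h(a.\sigma(\bar y))=e_a(\sigma(\bar y))$. By (D2), $e_a=h\circ a-h$. Replace $\rho$ by $\rho-\partial^\ell h$ and $f_g$ by $f_g-(h\circ g-h)$. This preserves \eqref{eq:equiv}. Now $f_g$ is $K$-invariant by (D3), and $D^{m'}_a\rho=0$ by (D1). By Lemma \ref{lem:D}(i) and symmetry, $\rho$ is invariant under $[a]_F$ for all $a\in K$ and all faces $F$ of codimension $m'$, hence under $C^\ell(\cD_m(K))$.

So $\rho$ and $f$ descend to $Y/K$. The descended functions are Borel, since the quotient maps have Borel sections. Only additivity needs comment. Two adjacent cubes of $Y/K$ lift to cubes $[c_0,c_1]$ and $[c_1',c_2]$ of $Y$, where $c_1=v.c_1'$ for some $v\in C^{\ell-1}(\cD_m(K))$. Applying $[v,v]$ to the second lift makes the two lifts adjacent, and additivity follows.
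\end{proof}

We also note that (D1) comes close to implying (D3). By Lemma \ref{lem:D}(iii) and \eqref{eq:equiv}, we have $\rho\circ g-\rho=\partial^\ell f_g$. Suppose (D1) holds for a given $a$. Applying $D^{m'}_a$ to this identity gives
\begin{equation}\label{eq:kappa}
\partial^{\ell-m'}\kappa_g=0,\quad\text{where}\quad\kappa_g=(e_a\circ g-e_a)-(f_g\circ a-f_g).
\end{equation}

\subsection{Proof of Theorem \ref{thm:vanish}}
We use induction on $\ell$ and, for fixed $\ell$, on the number of atoms. If there are no atoms, then $Y$ is a point and $\rho=0$. The hypotheses are inherited by $Y/K$, and they persist when $\ell$ is decreased. By \emph{rescaling} we mean multiplying $\rho$, $f$ and all functions derived from them by an integer prime to $p$. In view of Lemma \ref{lem:descent}, it suffices to satisfy (D1)--(D3) after rescaling.

\emph{Case 1: $m\ge\ell$.} Put $e_a=D^\ell_a\rho$. Then (D1) is trivial, (D2) is Lemma \ref{lem:D}(ii), and (D3) is \eqref{eq:kappa}.

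\emph{Case 2: $m<\ell$ and $K$ is finite.} Let $a$ generate $K$, and let $N=|K|$. If $p\mid N$, then we are in case (b) of the theorem.

We first rescale so that $D^m_a\rho$ is a coboundary. We have
\[
\sum_{i=0}^{N-1}(D^m_a\rho)\circ a^i=D^m_{Na}\rho=0.
\]
If $p\nmid N$, it is therefore enough to multiply by $N^\ell$, by Lemmas \ref{lem:D}(iv) and \ref{lem:unip}(i). If $p\mid N$, we use the induction on $\ell$. This is allowed because $D^m_a\rho$ is equivariant, with the functions $f_g\circ a-f_g$. Indeed, for $g\in G_j$ and $j\le\ell-m$, the symmetry of $\rho$ and the relation $ag=ga$ give
\[
D^j_gD^m_a\rho=D^m_aD^j_g\rho=\partial^{\ell-m-j}(f_g\circ a-f_g).
\]

Now write $D^m_a\rho=\partial^{\ell-m}e$, and put $P=\sum_{i=0}^{N-1}e\circ a^i$. Then $P$ is $K$-invariant and $\partial^{\ell-m}P=0$. We next arrange that $P=0$. If $p\nmid N$, rescale by $N$ and use $Ne-P$ in place of $Ne$. If $p\mid N$, then by (b) every circle and $p$-atom of $Y/K$ has degree at least $\ell-m$. By Lemma \ref{lem:poly}, applied on $Y/K$, we may rescale so that $P$ is constant. We then subtract from $e$ a constant $\tau\in\TT$ with $N\tau=P$.

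Once $P=0$, the functions $e_{na}=\sum_{i=0}^{n-1}e\circ a^i$ are well defined and satisfy (D1) and (D2). It remains to prove (D3) for the generator $a$, that is, $\kappa_g=0$. We have
\[
\sum_{i=0}^{N-1}\kappa_g\circ a^i=P\circ g-P=0.
\]
By \eqref{eq:kappa} and Lemmas \ref{lem:D}(iv) and \ref{lem:unip}(i), it follows that $N^\ell\kappa_g=0$. Moreover $\kappa_{gh}=\kappa_g\circ h+\kappa_h$, so Lemma \ref{lem:unip}(ii) gives
\[
\kappa_{g^M}=\sum_{i=0}^{M-1}\kappa_g\circ g^i=0\qquad\text{for }M=N^{\ell^2}.
\]
Every element of $G$ is an $M$-th power, so (D3) holds.

\emph{Case 3: $m<\ell$ and $K$ is a circle.} We are in case (b). An element $g\in G_\ell$ acts trivially on $Y$, and so $f_g=D^\ell_g\rho=0$. Since $[G,G]\subseteq G_\ell$, it follows that
\begin{equation}\label{eq:comm}
f_{gh}=f_{hg}\qquad(g,h\in G).
\end{equation}
Choose a one-parameter subgroup $(g_t)$ of $G_m$ such that $g_t$ acts on $Y$ as the element $t\bmod1$ of $K=\TT$. Put $P=f_{g_1}$. As $g_1$ acts trivially on $Y$, we have $\partial^{\ell-m}P=0$, and \eqref{eq:comm} shows that $P$ is $G$-invariant. By (b), no $p$-atom has degree less than $\ell-m$. By Lemma \ref{lem:poly}, we may rescale so that $P$ is constant, say $P=\tau\bmod1$ with $\tau\in\RR$.

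Since $f_{g_{t+1}}=f_{g_t}+P$, the function $e_t=f_{g_t}-t\tau$ depends only on $t\bmod1$. It satisfies (D1) and (D2) by \eqref{eq:equiv}, and (D3) by \eqref{eq:comm}. \qed

\section{Nilspaces that are not nilmanifolds}\label{sec:ex}

We now prove Theorem \ref{thm:atom}(ii) and the remaining part of Theorem \ref{thm:top}.

\subsection{A construction}
Let $R_1,\dots,R_k$ be abelian Lie groups, not necessarily compact, and put $W_j=\prod_{i\le j}\cD_i(R_i)$ and $W=W_k$. A continuous function $f$ on such a space, with values in an abelian Lie group, has \emph{weight at most $m$} if $\partial^{m+1}f=0$; for $m<0$ this is to mean $f=0$. Weights add under multiplication by integer-valued functions. On a product $\cD_i(\ZZ)\times V$, taking a difference in the first variable $t$ lowers the weight by $i$. So by Newton's formula the functions of weight at most $m$ are the sums
\begin{equation}\label{eq:newton}
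\sum_{a\ge0}\binom ta\phi_a,\qquad\text{$\phi_a$ of weight at most $m-ai$ on $V$.}
\end{equation}

A \emph{polynomial $j$-translation} of $W$ is a map that adds to the $R_i$-coordinate a function of weight at most $i-j$, for each $i$. It preserves cubes when applied on a face of codimension $j$. It adds a constant to the $R_j$-coordinate, which we denote by $\lambda_j$. Let $\Gamma$ be a group of polynomial $1$-translations, and $\Gamma_j$ its subgroup of polynomial $j$-translations. We call $\Gamma$ \emph{admissible} if $\Gamma_k$ is trivial and each $\lambda_j\colon\Gamma_j\to R_j$ has kernel $\Gamma_{j+1}$ and discrete co-compact image $\Lambda_j$. This is a variant of the pure lattices of \cite{CGS23}.

\begin{lemma}\label{lem:constr}
Let $\Gamma$ be admissible, and give $X=W/\Gamma$ the images of the cubes of $W$.
\begin{enumerate}
\item $X$ is a compact nilspace with $\pi_j(X)=W_j/\Gamma$ and $A_j(X)=R_j/\Lambda_j$.
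\item Let $\phi\in\Aut_r(X)$, $r<k$. Suppose $\pi_*(\phi)$ is induced by a polynomial $r$-translation $\psi$ of $W_{k-1}$ that commutes with $\Gamma$. Then there is $f\colon W_{k-1}\to R_k$ of weight at most $k-r$ such that $(v,z)\mapsto(\psi v,z+f(v))$ commutes with $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $j$, the group $\Gamma/\Gamma_{j+1}$ acts freely and properly on $W_j$, and $R_j/\Lambda_j$ acts freely on $X_j=W_j/\Gamma$ with quotient $X_{j-1}$. Let $c,c'$ be $n$-cubes of $W_j$ with the same image in $X_{j-1}$, and suppose they agree in $W_{i-1}$, where $i<j$. The difference of their $R_i$-coordinates takes values in $\Lambda_i$, so it lies in $C^n(\cD_i(\Lambda_i))$. By applying elements of $\Gamma_i$ to $c$ on faces of codimension $\min(i,n)$, we make $c$ and $c'$ agree in $W_i$, without changing the image of $c$ in $X_j$.

Iterating, we see that the cubes of $X_j$ above a cube of $X_{j-1}$ form one orbit of $C^n(\cD_j(R_j/\Lambda_j))$. The same moves bring any $n$-cube of $W$ into a fixed compact set, so $C^n(X)$ is compact. The converse of the weak structure theorem now gives (i).

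For (ii), write $\langle v,z\rangle$ for the image of $(v,z)$ in $X$. Since $\phi$ commutes with $A_k=R_k$, there is a unique continuous $f$ with $\phi\langle v,z\rangle=\langle\psi v,z+f(v)\rangle$. A point of $W$ is determined by its images in $X$ and $W_{k-1}$, which gives the commutation. For $c\in C^{k+1-r}(W_{k-1})$, both $\llcorner^r(\langle c,0\rangle;\langle\psi c,f(c)\rangle)$ and $\llcorner^r(\langle c,0\rangle;\langle\psi c,0\rangle)$ are cubes, so $\partial^{k+1-r}f(c)=0$.
\end{proof}

Each group $\Gamma$ below is free abelian or a discrete Heisenberg group. Its elements are uniquely ordered products of powers of the listed generators, and admissibility is read off from this. In describing a map we list only the coordinates that change.

Fix a resonant $p$-atom $\sx$ of degree $r$, together with atoms as in Definition \ref{def:res}, and put $k=d(\sz)$. It is enough to construct $X$ with $\sx\not\subseteq L_r(X)$ that has only these atoms. Indeed, let $X'=\prod_j\cD_j(A_j')$, where $A_j'$ is the product of the unused atoms of degree $j$. An $r$-translation of $X\times X'$, restricted to $X\times\{0\}$ and projected to $X$, is an $r$-translation of $X$ by (T1). Hence $\sx\not\subseteq L_r(X\times X')$. We denote the coordinate belonging to an atom by the corresponding italic letter.

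\subsection{The resonances (R1) and (R2)}
These come from a difference equation that has no solution. Let $N>1$ be a power of $p$, let $i\ge1$, and consider one of two settings.
\begin{enumerate}[label=(\Roman*)]
\item $V$ is a point, $A$ is a non-trivial cyclic $p$-group, and $w\ge i$.
\item $V=\cD_l(C)$, where $C\le\TT$ is either $\TT$ or a non-trivial finite $p$-group; $A=\TT$; and $w\ge i+l$.
\end{enumerate}
Let $\cP_m$ be the group of functions $\cD_i(\ZZ)\times V\to A$ of weight at most $m$. Put $\nabla_Nf(t,y)=f(t+N,y)-f(t,y)$ and $\nabla=\nabla_1$. By \eqref{eq:newton}, $\nabla\cP_w=\cP_{w-i}$.

\begin{lemma}\label{lem:coker}
The group $\cP_{w-i}/\nabla_N\cP_w$ is non-zero and is killed by a power of $p$. In setting \textup{(II)} with $l\ge i$, there is $\kappa=\binom ta y\in\cP_{w-i}$ such that $\kappa+\eta\notin\nabla_N\cP_w$ for every function $\eta$ of $t$ alone.
\end{lemma}

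\begin{proof}
With $T=1+\nabla$, we have $\nabla_N\cP_w=(1+T+\dots+T^{N-1})\cP_{w-i}$. So the quotient is killed by a power of $N$, by Lemma \ref{lem:unip}(i). Note that $\nabla_N\equiv\nabla^N\pmod p$.

In setting (I), let $a=\lfloor w/i\rfloor-1$. Modulo $p$, an element of $\nabla_N\cP_w$ involves only terms $\binom t{a'}$ with $a'\le a+1-N<a$. So $\binom ta\in\cP_{w-i}\setminus\nabla_N\cP_w$.

In setting (II), let $w'=w-i-l\ge0$. If $C$ is finite, put $M=|C|$; otherwise let $M$ be a power of $p$ with $(M-1)l\ge i$. Take $(a,b)=(\lfloor w'/i\rfloor,0)$ if $C=\TT$ or $l\ge i$, and $(a,b)=(0,\lfloor w'/l\rfloor)$ otherwise. In both cases
\begin{equation}\label{eq:window}
w'-\min(i,(M-1)l)<ai+bl\le w'.
\end{equation}
Let $q$ be the real polynomial of degree $b+1$ with $q(0)=0$ and $q(n+M)-q(n)=\binom nb$. Define $\chi\colon C\to\TT$ by $\chi(y)=y$ if $b=0$, and by $\chi(n/M)=q(n)\bmod1$ otherwise. The latter formula holds also when $b=0$. Then $\kappa=\binom ta\chi(y)$ lies in $\cP_{w-i}$.

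Suppose $\nabla_Nf=\kappa+\eta$ with $f\in\cP_w$ and $\eta$ a function of $t$. By \eqref{eq:newton}, $f(t,n/M)=\tilde f(t,n)\bmod1$, where $\tilde f$ is a real combination of terms $\binom t{a'}\binom n{b'}$ of weight $a'i+b'l\le w$. Let $T'$, $\nabla'$, $\nabla'_M$ denote the shift and the differences in $n$. The polynomials
\[
Q=\nabla'_M\tilde f,\qquad Q'=\nabla'\Big(\nabla_N\tilde f-\binom taq(n)\Big)
\]
are integer-valued, and have weights at most $w'+i$ and $w'$ respectively. Moreover
\[
\binom ta\binom nb=\nabla_NQ-\sum_{j=0}^{M-1}(T')^jQ'\equiv\nabla^NQ-(\nabla')^{M-1}Q'\pmod p.
\]
Every term in the expansion of the right side has weight at most $w'-\min(i,(M-1)l)$. This contradicts \eqref{eq:window}, as the functions $\binom t{a'}\binom n{b'}$ are linearly independent modulo $p$.
\end{proof}

Suppose (R1) or (R2) holds. We may assume that either $\st=\sx$, or $\st$ and (if present) $\sy$ have degree less than $r$. For (R1), replace $\st$ by $\sx$ if $d(\st)\ge r$. For (R2) with $\st\ne\sx$, replace $(\st,\sy)$ by $(\sx,\st)$ if $d(\sy)\ge r$, and by $(\sx,\sy)$ if $d(\sy)<r\le d(\st)$.

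Put $w=k-r$, $i=d(\st)$, $A=\sz$, and $N=|\st|$ if $\st$ is finite. For (R1) we use setting (I) and ignore the coordinate $y$. For (R2) we use setting (II) with $C=\sy$ and $l=d(\sy)$.

\emph{The case $\st=\sx$.} Take $\kappa\in\cP_{w-r}\setminus\nabla_N\cP_w$ and $P\in\cP_w$ with $\nabla P=\kappa$. In setting (II) with $l>r$, take the particular $\kappa$ of Lemma \ref{lem:coker} and $P=\binom x{a+1}y$. Let $W=\cD_r(\ZZ)\times V\times\cD_k(A)$, and let $\Gamma$ be generated by the polynomial $r$-translation
\[
(x,z)\mapsto(x+N,\,z+P(x,y)).
\]
Suppose an $r$-translation of $X=W/\Gamma$ induces the generator $1$ of $\sx$. On $\pi_{k-1}(X)=\cD_r(\ZZ/N)\times V$ it has the form $(x,y)\mapsto(x+1,y+g(x))$. Here $g=0$ unless we are in setting (II) with $l>r$, in which case $g$ has weight at most $l-r$. Lemma \ref{lem:constr}(ii) gives $f\in\cP_w$ with
\[
\nabla_Nf(x,y)=P(x+1,y+g(x))-P(x,y).
\]
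The right side is $\kappa$ if $g=0$, and is $\kappa$ plus a function of $x$ if $l>r$. Both are impossible.

\emph{The case of smaller degrees.} Let $N'=|\sx|$. If $\st$ is finite, put $R=\ZZ$, and let $\kappa$ represent an element of order $p$ in $\cP_{w-i}/\nabla_N\cP_w$. Then $N'\kappa=\nabla_Nh$ for some $h\in\cP_w$. If $\st$ is a circle, which happens only for (R1), put $R=\RR$, $N=1$ and $h=0$, and let $\kappa\in A$ be a constant of order $p$. Let $W=\cD_i(R)\times V\times\cD_r(\ZZ)\times\cD_k(A)$, and let $\Gamma$ be generated by
\[
\gamma_1\colon(t,z)\mapsto(t+N,\,z+x\kappa(t,y)),\qquad\gamma_2\colon(x,z)\mapsto(x+N',\,z+h(t,y)).
\]
These are a polynomial $i$-translation and a polynomial $r$-translation, and they commute because $N'\kappa=\nabla_Nh$.

Suppose $x\mapsto x+1$ lifts to an $r$-translation of $W/\Gamma$. Lemma \ref{lem:constr}(ii) and commutation with $\gamma_1$ give $f$ of weight at most $w$ with
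\[
f(t+N,y,x)-f(t,y,x)=\kappa(t,y).
\]
If $\st$ is finite, setting $x=0$ contradicts the choice of $\kappa$. If $\st$ is a circle, then $f$ is continuous with values in a finite group, so it does not depend on $t$. This contradicts $\kappa\ne0$.

\subsection{The resonances (R3) and (R4)}
Here the obstruction is visible in the topology of $X$. If $\su=\sy$ in (R4), then $d(\sz)\ge2r+d(\st)$ and (R2) holds. So we may assume that the five atoms are distinct. Let
\[
W=\cD_r(\ZZ/|\sx|)\times\cD_{d(\st)}(\RR)\times\cD_{d(\su)}(\RR)\times\cD_{d(\sy)}(R)\times\cD_k(\TT),
\]
with coordinates $(x,t,u,y,z)$. For (R3), take $R=\RR$ and the generators
\[
\gamma_1\colon t\mapsto t+1,\quad\gamma_2\colon(u,y)\mapsto(u+1,y+pt),\quad\gamma_3\colon(y,z)\mapsto(y+1,z+x/p).
\]
Then $\gamma_3$ is central and $\gamma_2\gamma_1=\gamma_3^p\gamma_1\gamma_2$. For (R4), take $R=\TT$ and the commuting generators
\[
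\gamma_1\colon(t,y)\mapsto(t+1,y+x/p),\qquad\gamma_2\colon(u,z)\mapsto(u+1,z+py).
\]
The inequalities in Definition \ref{def:res} say exactly that $\gamma_1$, $\gamma_2$ and (if present) $\gamma_3$ are polynomial $d(\st)$-, $d(\su)$- and $d(\sy)$-translations. So $X=W/\Gamma$ is a nilspace with the five given atoms.

The connected components of $X$ are the level sets $X_x$ of $x$. Take $x=0$ or $1$, regarded as an integer. The fundamental group of $X_x$ acts on $\RR^4$. It is generated by the maps given by the same formulas, together with $\zeta\colon z\mapsto z+1$ and, for (R4), $\eta\colon y\mapsto y+1$. For (R3), the only non-trivial commutator of generators is $\gamma_3^p\zeta^{-x}$, up to inversion. For (R4), the commutators of generators are $\zeta^{\pm x}$, $\zeta^{\pm p}$ and the identity. In both cases
\[
H_1(X_0;\ZZ)\cong\ZZ^3\oplus\ZZ/p,\qquad H_1(X_1;\ZZ)\cong\ZZ^3.
\]
A translation inducing the generator $1$ of $\sx$ would map $X_0$ homeomorphically onto $X_1$, so there is none. This completes the proof of Theorem \ref{thm:atom}, and hence of Theorem \ref{thm:main}. \qed

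\subsection{Connected examples}
We finish the proof of Theorem \ref{thm:top}. Let $s\ge3$ and
\[
W=\cD_1(\RR)\times\cD_{s-2}(\RR)\times\cD_{s-1}(\RR)\times\cD_{s-1}(\ZZ/2)\times\cD_s(\ZZ/2),
\]
with coordinates $(t,u,v,y,z)$. Let $\Gamma$ be generated by
\begin{gather*}
\gamma_1\colon(t,z)\mapsto(t+1,z+y),\qquad\gamma_2\colon(u,v,y)\mapsto(u+1,v+t,y+1),\\
\gamma_3\colon(v,z)\mapsto(v+1,z+1).
\end{gather*}
These are polynomial $1$-, $(s-2)$- and $(s-1)$-translations respectively, $\gamma_3$ is central, and $\gamma_2\gamma_1=\gamma_3\gamma_1\gamma_2$. So $X=W/\Gamma$ is a nilspace of degree $s$ and a closed $3$-manifold.

In an $(s-2)$-cube, each vertex is a face of codimension $s-2$. We may therefore apply $\gamma_2$ and $\gamma_3$ at individual vertices until $y=z=0$ everywhere. The cubes of $W$ with $y=z=0$ form a real vector space, so $C^{s-2}(X)$ is connected.

Suppose the element $y\mapsto y+1$ of $A_{s-1}(X)$ lies in $L_{s-1}(X)$. By Lemma \ref{lem:constr}(ii), some map $(y,z)\mapsto(y+1,z+f)$ with $f$ of weight at most $1$ commutes with $\gamma_1$. The function $f$ takes values in $\ZZ/2$, so it does not depend on the real coordinates. It does not depend on $y$ either, as $s-1\ge2$. So $f$ is constant, and commutation with $\gamma_1$ says that $y+1=y$, which is absurd. By Lemma \ref{lem:crit}, $X$ is not a nilmanifold.

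For $s=3$ we may instead divide $\cD_1(\RR)\times\cD_2(\ZZ/2)\times\cD_3(\ZZ/2)$ by the map
\[
(t,y,z)\mapsto(t+1,\,y+1,\,z+y).
\]
This permutes the four values of $(y,z)$ cyclically, so the quotient is a circle. The argument just given shows that it is not a nilmanifold. \qed

\appendix
\section{Two technicalities}

\begin{lemma}\label{lem:unip}
Let $T$ be an endomorphism of an abelian group with $(T-1)^n=0$, where $n\geq1$, and put $S_N=1+T+\dots+T^{N-1}$.
\begin{enumerate}
\item The kernel and the cokernel of $S_N$ are killed by $N^n$.
\item If $Qv=0$, then $S_{Q^n}v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $S_N=\sum_{i=1}^n\binom Ni(T-1)^{i-1}$. Hence $(N-S_N)^n=0$, so $N^n$ is $S_N$ times a polynomial in $T$. This gives (i). For (ii), note that $Q$ divides $\binom{Q^n}i$ for $1\le i\le n$: the integer $i\binom{Q^n}i$ is divisible by $Q^n$, and no prime divides $i$ more than $n-1$ times.
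\end{proof}

For the first alternative in the next lemma, compare \cite[Theorem A.1]{GMV3}.

\begin{lemma}\label{lem:lie}
Let $X$ be a connected nilspace of degree $s$. Suppose that $X$ is locally connected and finite-dimensional, or that $\check H^1(X;\ZZ)$ is finitely generated. Then $X$ is Lie-fibered.
\end{lemma}

\begin{proof}
We can write $X$ as an inverse limit of Lie-fibered nilspaces $X_n$ of degree $s$ along fibrations \cite[Theorem 4]{CS12}, \cite[Theorem 2.7.3]{Can2}. Each $X_n$ is connected, so it is homeomorphic to the quotient of a connected nilpotent Lie group of class at most $s$ by a lattice \cite[Theorem 2.19]{GMV2}. Its fundamental group $\Gamma_n$ is therefore torsion-free and nilpotent of class at most $s$, with Hirsch length $\dim X_n$.

By the relative weak structure theorem \cite[Theorem 7.19]{GMV1}, each map $X_{n+1}\to X_n$ is a composition of principal bundles whose groups are closed subgroups of the $A_j(X_{n+1})$. These bundles are locally trivial \cite[Theorem 4.1]{GMV2}. So $\Gamma_{n+1}\to\Gamma_n$ has image of finite index, $\dim X_n$ is non-decreasing, and the map is a finite covering if the dimensions agree. A bijective fibration is an isomorphism, so it suffices to show that these maps are eventually bijective.

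Suppose $X$ is finite-dimensional and locally connected. A closed ball in $X_n$ lifts through all the bundles to $X$, so $\dim X_n\le\dim X$. Hence the maps are finite coverings from some $n_0$ on. The preimage in $X$ of an open ball of $X_{n_0}$ is the product of that ball with a profinite set, which is finite by local connectedness. So the coverings eventually have degree one.

Suppose instead that $\check H^1(X;\ZZ)$ is finitely generated. It is the increasing union of the groups $\operatorname{Hom}(\Gamma_n,\ZZ)$, which must therefore stabilize. The Hirsch length of $\Gamma_n$ is bounded in terms of $s$ and the rank of $\operatorname{Hom}(\Gamma_n,\ZZ)$. So, for some $n_0$ and all $n\ge n_0$, the group $\Gamma_n$ is a subgroup of finite index in $\Gamma=\Gamma_{n_0}$, and restriction $\operatorname{Hom}(\Gamma,\ZZ)\to\operatorname{Hom}(\Gamma_n,\ZZ)$ is an isomorphism.

Let $\Gamma^{(j)}$ be the group of elements having a positive power in the $j$-th term of the lower central series of $\Gamma$. By the previous sentence, $\Gamma_n$ maps onto $\Gamma/\Gamma^{(2)}$. A $j$-fold commutator modulo $\Gamma^{(j+1)}$ depends only on its entries modulo $\Gamma^{(2)}$. So the image of $\Gamma_n\cap\Gamma^{(j)}$ in $\Gamma^{(j)}/\Gamma^{(j+1)}$ contains the images of all such commutators, and these generate a subgroup of finite index that does not depend on $n$. Hence $[\Gamma:\Gamma_n]$ is bounded, and again the coverings eventually have degree one.
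\end{proof}

\end{document}
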